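\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\begin{document}

\title{Reduced norms and valuations on algebraic division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We construct a reduced norm on every division algebra which is algebraic over an uncountable centre, without assuming local finiteness, and we deduce that Henselian valuations extend to such algebras. We also attach a Hasse invariant to every algebraic division algebra whose centre is a local field.
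\end{abstract}

\section{Introduction}

The arithmetic of a finite dimensional division algebra over a $p$-adic field starts from the fact that the valuation of the centre extends to the whole algebra. Schilling \cite{Sc} proved this over any Henselian field, and Ershov \cite{Er} and Wadsworth \cite{Wa} found the general criterion: a valuation of the centre extends if and only if it extends uniquely to every subfield. These results rest on the multiplicativity of the reduced norm. They pass at once to locally finite algebras, in which every finite subset lies in a finite dimensional subalgebra.

The situation is different for a division algebra $D$ which is only assumed algebraic over its centre. Each element still has a norm and a valuation, computed in the field that it generates, but there is no visible relation between those of $x$, $y$ and $xy$. Whether $D$ must be locally finite is Kurosh's problem for division rings (see \cite{GL} for its history). Counterexamples were announced in 2026, in \cite{OA} and \cite{Kh}. Their centres are countable, and over uncountable fields the problem appears to be open. Mahdavi-Hezavehi \cite{MH} translated the existence of an extension of the valuation into a condition on the commutator subgroup of $D^\times$, but as far as we know it was not known whether Schilling's theorem holds for algebraic division algebras, even over $\Q_p$. In this paper we prove it, together with the Ershov--Wadsworth criterion, for every uncountable centre. This includes all complete nontrivially valued fields.

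Let us fix some notation. Let $D$ be a division algebra, algebraic over its centre $F$. We write the group $F^\times_\Q=F^\times\otimes_\Z\Q$ multiplicatively. If $x\in D$ has degree $n=[F(x):F]$, we put
$$\nu(x)=N_{F(x)/F}(x)^{1/n}\in F^\times_\Q\quad (x\neq 0),\qquad \tau(x)=\frac1n\Tr_{F(x)/F}(x)\in F\quad(\mathrm{char}\,F=0).$$
If $F$ is a nonarchimedean local field and $\beta\in\Q/\Z$, let $\Delta(\beta)$ be the central division algebra over $F$ with Hasse invariant $\beta$. For $\alpha=(\alpha_\ell)\in\prod_\ell\Q_\ell/\Z_\ell$, where $\ell$ runs over the primes, the tensor product
$$\Delta_\alpha=\bigotimes_\ell\Delta(\alpha_\ell)$$
is a locally finite division algebra with centre $F$.

\begin{theorem}\label{main}
Let $D$ be a division algebra which is algebraic over its centre $F$, and suppose that $F$ is uncountable.

1) The map $\nu:D^\times\to F^\times_\Q$ is a group homomorphism, and it induces an isomorphism $(D^\times)^{\rm ab}\otimes\Q\simeq F_\Q^\times$. If $F$ has characteristic $0$, then $\tau$ is $F$-linear and induces an isomorphism $D/[D,D]\simeq F$.

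2) A valuation $v$ of $F$ extends to $D$ if and only if it extends uniquely to $F(x)$ for every $x\in D$. The extension is then unique, and equal to $v\circ\nu$. In particular, every Henselian valuation of $F$ extends to $D$.

3) Suppose that $F$ is complete for a discrete valuation with perfect residue field $k$. Then $D$ is finite dimensional over $F$ if and only if its residue division algebra is finite dimensional over $k$.

4) Suppose moreover that $k$ is finite. There is a unique $\alpha\in\prod_\ell\Q_\ell/\Z_\ell$ such that $D$ contains a copy of $\Delta_\alpha$ which meets every conjugacy class of $D$. The algebras $D$ and $\Delta_\alpha$ have the same value group and the same residue field.
\end{theorem}

The first part says that a central element which is a product of multiplicative commutators is a root of unity, and that in characteristic $0$ the element $1$ is not a sum of additive commutators. The inequality $\dim_F D/[D,D]\leq 1$ was known \cite{AAM}. The last part is a nonarchimedean counterpart of Frobenius' theorem on algebraic division algebras over $\mathbb{R}$. It implies that $D$ is finite dimensional as soon as the degrees of its elements involve only finitely many primes (corollary \ref{finite}), whereas Jacobson's classical theorem \cite{Ja} requires these degrees to be bounded. By contrast, the infinite dimensional algebras of \cite[theorem D]{Kh} have all their degrees supported on a finite set of primes.

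The key step is the multiplicativity of $\nu$. We join $x$ to $xa$ by the line $t\mapsto x(t+a)$. By a theorem of Amitsur \cite{Am}, the generic point of this line is algebraic over $F(t)$. Its norm is a polynomial in $t$, and this polynomial can only vanish where $t+a$ is not invertible. This determines it up to a scalar, and comparing its values at $0$ and $\infty$ gives the result. The argument never uses a subalgebra containing both $x$ and $a$. The second part of the theorem then follows as in \cite{Wa}. For the last two parts we control unramified extensions of scalars by means of the residue algebra, and we reduce to fields with small Brauer groups.

We do not solve Kurosh's problem over local fields. Theorem \ref{main} reduces it to the following question about the invariant $\alpha$.

\begin{question}
Let $D$ be an algebraic division algebra whose centre is a local field $F$. If $D$ is finitely generated as an $F$-algebra, is $\alpha_\ell=0$ for almost all $\ell$?
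\end{question}

We also do not know whether the first two parts of the theorem hold for countable centres.

\subsection{Notations and conventions}

An algebra over a field $F$ is \emph{algebraic} if all its elements are algebraic over $F$. An algebraic algebra without zero divisors is a division algebra. We write $[D,D]$ for the additive group generated by the elements $xy-yx$. By transitivity, $\nu(x)$ and $\tau(x)$ can be computed in any finite extension of $F$ containing $x$. They only depend on the minimal polynomial of $x$, so they are invariant under conjugation. The kernel of $F^\times\to F_\Q^\times$ is the group of roots of unity, and we ignore signs when computing in $F^\times_\Q$.

A \emph{valuation} on a division ring $D$ is a homomorphism $w$ from $D^\times$ to a totally ordered abelian group such that $w(x+y)\geq\min(w(x),w(y))$, with the convention $w(0)=\infty$. We write $O_D$ for its ring of integers, $\mathfrak m_D$ for the maximal ideal and $\overline D=O_D/\mathfrak m_D$ for the residue division ring. For valuations on fields we refer to \cite{EP}.

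\section{Preliminaries}

\subsection{Algebraic algebras over uncountable fields}

Uncountability is only used through the following result of Amitsur \cite{Am}. We include its short proof.

\begin{theorem}\label{amitsur}
Let $A$ be an algebraic algebra over an uncountable field $F$. For every field extension $L/F$, the algebra $A\otimes_FL$ is algebraic over $L$.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_m\in A$ and put $u=\sum t_ia_i\in A[t_1,\dots,t_m]$. Write $1,u,\dots,u^n$ in an $F$-basis of $A$, and let $I_n\subset F[t_1,\dots,t_m]$ be the ideal generated by the minors of size $n+1$ of the resulting matrix. A point $c\in L^m$ is a zero of $I_n$ exactly when $u(c)$ is algebraic of degree at most $n$ over $L$. It is thus enough to show that some $I_n$ is zero.

If not, choose a nonzero $f_n\in I_n$ for each $n$. The coefficients of all the $f_n$ lie in a countable subfield $F_0$ of $F$. Since $F$ is uncountable, there is $c\in F^m$ whose coordinates are algebraically independent over $F_0$. Then $f_n(c)\neq0$ for all $n$, so $u(c)\in A$ is not algebraic, a contradiction.
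\end{proof}

\subsection{Division algebras and extension of scalars}\label{scalars}

Let $D$ be a division algebra with centre $F$, of arbitrary dimension. We will use the following classical facts (see \cite[chapter 4]{He} and \cite[\S\S13, 15, 16]{La}).

a) (Skolem--Noether) Two $F$-embeddings into $D$ of a finite extension of $F$ are conjugate under $D^\times$.

b) If $B\subset D$ is a finite dimensional subalgebra with centre $F$, and $C$ is its centralizer, then $D=B\otimes_FC$, and $C$ is a division algebra with centre $F$.

c) (Wedderburn) If $x\in D$ is algebraic over $F$, its minimal polynomial factors in $D[T]$ as $(T-x_1)\cdots(T-x_n)$, where the $x_i$ are conjugate to $x$.

d) (Jacobson) An algebraic division algebra over a finite field is commutative.

If $E/F$ is a finite extension, then $D\otimes_FE$ is simple artinian with centre $E$. So $D\otimes_FE\simeq M_r(D_E)$ for a division algebra $D_E$ with centre $E$ and an integer $r=r(D,E)$. The simple module of this ring has dimension $[E:F]/r$ over $D$. Hence $r(D,E)$ divides $[E:F]$, with equality if and only if $E$ embeds in $D$. In that case $D_E$ is isomorphic to the centralizer of $E$ in $D$. For finite extensions $F\subset E\subset E'$ we have
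\begin{equation}\label{tower}
r(D,E')=r(D,E)\,r(D_E,E').
\end{equation}
If $F$ is uncountable and $D$ is algebraic over $F$, then $D_E$ is algebraic over $E$, by theorem \ref{amitsur}.

\begin{lemma}\label{cyclic}
Suppose that $D$ is algebraic over $F$. Let $L\subset D$ be a finite extension of $F$, and let $b\in D^\times$ normalize $L$ and induce on it an automorphism of order $n$. Then $L_1=L(b^n)$ is a field, finite over $F$, and $B=\sum_{i<n}L_1b^i$ is a division algebra of degree $n$ over its centre $Z$. Moreover $Z\subset L_1$ and $[L_1:Z]=n$.
\end{lemma}

\begin{proof}
The element $b^n$ is algebraic and centralizes $L$, so $L_1$ is a finite field extension of $F$. Conjugation by $b$ induces an automorphism $\sigma$ of $L_1$ of order $n$. Its fixed field $Z$ contains $b^n$. The ring $B$ is a nonzero quotient of the cyclic algebra $(L_1/Z,\sigma,b^n)$, which is central simple of degree $n$ over $Z$. So $B$ is this algebra, and it has no zero divisors.
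\end{proof}

\subsection{Brauer groups of complete fields}\label{brauer}

Let $F$ be complete for a discrete valuation, with perfect residue field $k$. Every finite dimensional central simple $F$-algebra is split by a finite unramified extension of $F$ (\cite[chapter XII]{Se}).

Suppose that $k$ is finite. We write $F_n$ for the unramified extension of degree $n$ and $k_n$ for its residue field, and we normalize valuations so that $F^\times$ has value group $\Z$. We recall the following from \cite[\S\S14, 31]{Re}. The Hasse invariant is an isomorphism $\inv:\Br(F)\to\Q/\Z$, and extension of scalars to a field of degree $m$ multiplies it by $m$. If $\beta$ has order $n$, then $\Delta(\beta)$ has degree $n$, value group $\frac1n\Z$ and residue field $k_n$. The action of $\Delta(\beta)^\times$ on $k_n$ by conjugation induces an isomorphism $\frac1n\Z/\Z\to\Gal(k_n/k)$, which sends $\beta$ to the Frobenius. Finally, every extension of $F$ of degree dividing $n$ embeds in $\Delta(\beta)$.

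\section{Proof of the main theorem}

In this section $F$ is an uncountable field and $D$ is a division algebra, algebraic over its centre $F$.

\subsection{Minimal polynomials along a line}

The ring $D(t)=D\otimes_FF(t)$ is a central localization of $D[t]$, so it has no zero divisors. By theorem \ref{amitsur} it is an algebraic division algebra over $F(t)$. For $u\in D(t)$, let $P_u\in F(t)[T]$ be the monic minimal polynomial of $u$. The next proposition describes how $P_u$ specializes. Its first part is the usual integrality argument in the theory of generic norms \cite{Ja2}. The second part is where we use that $D$ is a division algebra.

\begin{proposition}\label{special}
Let $R$ be a principal ideal domain with $F\subset R\subset F(t)$ and with fraction field $F(t)$. Let $u\in D\otimes_FR$.

1) We have $P_u\in R[T]$. If $u$ is invertible in $D\otimes_FR$, then $P_u(0)\in R^\times$.

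2) Suppose that $R$ is the local ring of a point of $\mathbb P^1(F)$, and denote evaluation at this point by a bar. Then $\overline{P_u}\in F[T]$ is a power of the minimal polynomial of $\bar u\in D$.
\end{proposition}

\begin{proof}
1) The field $F(t)[u]$ has finite dimension over $F(t)$, so it is contained in $W\otimes F(t)$ for a finite dimensional $F$-subspace $W$ of $D$. Therefore
$$R[u]\subset (W\otimes F(t))\cap(D\otimes R)=W\otimes R.$$
As $R$ is noetherian, $R[u]$ is a finite $R$-module, so $u$ is integral over $R$. As $R$ is integrally closed, $P_u\in R[T]$. If $u$ is invertible in $D\otimes R$, the same applies to $u^{-1}$, and $P_{u^{-1}}(0)=P_u(0)^{-1}$.

2) Let $s$ be a uniformizer of $R$, so that the completion of $F(t)$ is $F((s))$. The natural map from $D\otimes_FF((s))$ to the Laurent series ring $D((s))$ is injective, and $D((s))$ is a division ring. So the ring
$$F((s))[T]/(P_u)\simeq F(t)[u]\otimes_{F(t)}F((s))\subset D\otimes_FF((s))$$
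has no zero divisors. Thus $P_u$ is irreducible over $F((s))$. By Hensel's lemma, $\overline{P_u}$ is a power of a monic irreducible polynomial. Since $\overline{P_u}(\bar u)=0$, this polynomial is the minimal polynomial of $\bar u$.
\end{proof}

In the setting of the second part, write $P_u=T^n-c_1T^{n-1}+\dots+(-1)^nc_n$. We obtain
\begin{equation}\label{values}
\bar c_n\neq 0\ \text{ and }\ \bar c_n=\nu(\bar u)^n\ \text{ in }F^\times_\Q\quad(\text{if }\bar u\neq0),\qquad \bar c_1=n\,\tau(\bar u)\quad(\text{if }\mathrm{char}\,F=0).
\end{equation}
Note also that the corresponding coefficients of $P_{u/t}$ are $c_i/t^i$.

\subsection{The norm and the trace}

We can now prove the first part of theorem \ref{main}.

\begin{proposition}\label{norm}
We have $\nu(xa)=\nu(x)\nu(a)$ for all $x,a\in D^\times$. If $F$ has characteristic $0$, then $\tau(x+y)=\tau(x)+\tau(y)$ for all $x,y\in D$.
\end{proposition}

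\begin{proof}
\textbf{Step 1} Let $u=x(t+a)\in D[t]$, and write $P_u$ as above. Let $m\in F[t]$ be the monic minimal polynomial of $-a$, and let $d$ be its degree. Then $t+a$ divides $m$ in the commutative ring $F(a)[t]$, so $u$ is invertible in $D\otimes F[t,1/m]$. By proposition \ref{special}, $c_n$ is a unit of $F[t,1/m]$. Since $m$ is irreducible, we get
$$c_n=\gamma\,m^e\qquad\text{for some }\gamma\in F^\times,\ e\in\Z.$$

\textbf{Step 2} The element $u/t=x+t^{-1}xa$ is regular at $t=\infty$, where its value is $x$. By (\ref{values}), the function $\gamma m^e/t^n$ is regular and nonzero at $\infty$, and its value there is $\nu(x)^n$ in $F^\times_\Q$. Hence $de=n$ and $\gamma=\nu(x)^n$. At $t=0$ the value of $u$ is $xa$, and $m(0)=\nu(a)^d$ in $F^\times_\Q$. So (\ref{values}) gives
$$\nu(xa)^n=\gamma\,m(0)^e=\nu(x)^n\nu(a)^n.$$
The group $F^\times_\Q$ is torsion free, which proves the first assertion.

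\textbf{Step 3} Now take $u=tx+y$. By proposition \ref{special} applied to $u$ and to $u/t$, we have $c_1\in F[t]$ and $c_1/t\in F[t^{-1}]$. So $c_1=\lambda t+\mu$ with $\lambda,\mu\in F$. Applying (\ref{values}) to $u/t$ at $\infty$, and to $u$ at $0$ and at $1$, we find
$$\lambda=n\tau(x),\qquad \mu=n\tau(y),\qquad \lambda+\mu=n\tau(x+y).$$
This proves the second assertion.
\end{proof}

It is clear that $\tau(cx)=c\tau(x)$ for $c\in F$, so $\tau$ is linear. It vanishes on $[D,D]$, because $xy$ and $yx$ are conjugate when $x\neq0$. Since $\nu$ and $\tau$ restrict to the natural maps on $F$, they induce left inverses of
$$F^\times_\Q\to(D^\times)^{\rm ab}\otimes\Q\qquad\text{and}\qquad F\to D/[D,D].$$
These two maps are surjective. Indeed, let $x\in D^\times$ have degree $n$. Wedderburn's factorization shows that $N_{F(x)/F}(x)=x_1\cdots x_n$ has the same image as $x^n$ in $(D^\times)^{\rm ab}$, and that $\Tr_{F(x)/F}(x)=x_1+\dots+x_n$ is congruent to $nx$ modulo $[D,D]$. This finishes the proof of the first part.

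\subsection{Extension of valuations}

Once $\nu$ is known to be multiplicative, the argument of \cite{Wa} for finite dimensional algebras goes through. We give the details. A valuation $v:F^\times\to\Gamma$ induces a homomorphism $F^\times_\Q\to\Gamma\otimes\Q$, still denoted by $v$.

\begin{proof}[Proof of the second part of theorem \ref{main}]
Suppose that $v$ has a unique extension $v_z$ to $F(z)$ for every $z\in D$, and put $w=v\circ\nu$. This is a homomorphism by proposition \ref{norm}, and it extends $v$. We claim that $w=v_z$ on $F(z)$. Choose an extension $\tilde v$ of $v$ to a normal closure of $F(z)$. For every $F$-embedding $\sigma$ of $F(z)$ in this normal closure, $\tilde v\circ\sigma$ extends $v$, so it equals $v_z$. The norm of $y\in F(z)$ is a product of $[F(z):F]$ elements of the form $\sigma(y)$, and the claim follows. In particular $w(1+z)\geq\min(0,w(z))$ for all $z\in D$. For $x\neq0$ we deduce that
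$$w(x+y)=w(x)+w(1+x^{-1}y)\geq\min(w(x),w(y)),$$
so $w$ is a valuation.

Conversely, let $w$ be a valuation of $D$ extending $v$. It is invariant under conjugation. If $x\in D^\times$ has degree $n$, Wedderburn's factorization gives $v(N_{F(x)/F}(x))=n\,w(x)$, so $w=v\circ\nu$. It also shows that the minimal polynomial of an element of $O_D$ has coefficients in $O_F$. So for $z\in D$ the valuation ring $O_D\cap F(z)$ is integral over $O_F$, and is therefore contained in every valuation ring of $F(z)$ lying over $O_F$. Distinct valuation rings of an algebraic extension lying over $O_F$ are incomparable \cite[\S3.2]{EP}. Hence the extension of $v$ to $F(z)$ is unique.
\end{proof}

\begin{remark}
1) The first two parts of theorem \ref{main} hold over any field $F$, provided that $D\otimes_FF(t)$ is algebraic over $F(t)$.

2) A division algebra of countable dimension over an uncountable field $K$ is algebraic over $K$ \cite{Am}. If $K$ is Henselian, so is the centre of the algebra. Thus every finitely generated division algebra over $\Q_p$ carries a valuation extending the $p$-adic one. The same holds for the endomorphism algebra of any simple module of countable dimension over $\Q_p$.
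\end{remark}

\subsection{Finiteness over discretely valued fields}

The goal of this section is the third part of theorem \ref{main}. We need two lemmas on the integers $r(D,E)$. The first one combines the Noether--Jacobson argument \cite[\S15]{La} with the usual reduction to Sylow subgroups. It does not involve a valuation.

\begin{lemma}\label{noell}
Let $\ell$ be a prime. Suppose that no finite extension of $F$ is the centre of a division algebra of degree $\ell$. Then $r(D,E)$ is prime to $\ell$ for every finite extension $E/F$.
\end{lemma}

\begin{proof}
\textbf{Step 1} Suppose that $E/F$ has degree $\ell$ and is cyclic or purely inseparable. We show that $r(D,E)=1$. If not, we may assume that $E\subset D$. By lemma \ref{cyclic} and the hypothesis, it is enough to find a finite extension $L\subset D$ of $F$ and an element $b\in D^\times$ inducing on $L$ an automorphism of order $\ell$.

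If $E$ is cyclic, take $L=E$ and use the Skolem--Noether theorem. Otherwise $\ell$ is the characteristic and $E=F(b)$, with $b^\ell\in F$. The derivation $\delta(y)=by-yb$ is nonzero, as $b$ is not central, and $\delta^\ell=0$. Choose $y$ such that $z=\delta(y)$ is nonzero and $\delta(z)=0$, and put $c=yz^{-1}b$. Then $\delta(c)=b$, that is, $bcb^{-1}=c+1$. We can take $L=F(c)$.

\textbf{Step 2} In general, (\ref{tower}) allows us to assume that $E/F$ is normal. Then there is a tower
$$F\subset E_0\subset E_1\subset\dots\subset E_m=E$$
such that $[E_0:F]$ is prime to $\ell$ and each $E_{i+1}/E_i$ has degree $\ell$ and is cyclic or purely inseparable. Indeed, let $S$ be a Sylow $\ell$-subgroup of $\mathrm{Aut}(E/F)$. If $\ell$ is not the characteristic, take for $E_0$ the fixed field of $S$ in $E$. If it is, take the fixed field of $S$ in the maximal separable subextension of $E$. By (\ref{tower}),
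$$r(D,E)=r(D,E_0)\prod_i r(D_{E_i},E_{i+1}).$$
The first factor divides $[E_0:F]$. The other factors are equal to $1$, by step 1 applied over $E_i$.
\end{proof}

From now on $F$ is complete for a discrete valuation with perfect residue field $k$. We endow $D$ with the valuation $w$ given by the second part of theorem \ref{main}.

\begin{lemma}\label{length}
Let $E/F$ be a finite unramified extension, with residue field $k_E$. Then $r(D,E)$ is at most the length of $\overline D\otimes_kk_E$ as a left module over itself.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an $O_F$-basis of $O_E$ and put $\Lambda=O_D\otimes_{O_F}O_E=\bigoplus_iO_De_i$. Since $E/F$ is unramified, $\Lambda/\mathfrak m_D\Lambda=\overline D\otimes_kk_E$.

We claim that every left $D$-subspace $I$ of $D\otimes_FE$ has a basis $z_1,\dots,z_m\in\Lambda$ for which there are indices $i_1,\dots,i_m$ such that the coefficient of $e_{i_a}$ in $z_b$ is $\delta_{ab}$. We use induction on $\dim I$. Divide a nonzero vector of $I$ on the left by one of its coordinates of smallest valuation. This gives $z_1\in I\cap\Lambda$ with some coordinate, of index $i_1$, equal to $1$. The induction hypothesis, applied to the subspace of $I$ where this coordinate vanishes, gives $z_2,\dots,z_m$. It remains to subtract from $z_1$ suitable $O_D$-multiples of these vectors.

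For such a basis we have $I\cap\Lambda=\bigoplus_bO_Dz_b$, so the image $\overline I$ of $I\cap\Lambda$ in $\overline D\otimes_kk_E$ has dimension $\dim_DI$ over $\overline D$. If $I$ is a left ideal, so is $\overline I$. Hence a strict chain of left ideals of $D\otimes_FE$ gives a strict chain of left ideals of $\overline D\otimes_kk_E$. As $D\otimes_FE$ has length $r(D,E)$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of the third part of theorem \ref{main}]
Elements of $O_D$ whose residues are linearly independent over $k$ are linearly independent over $F$, which gives one implication. Suppose conversely that $\overline D$ is finite dimensional over $k$. By lemma \ref{length}, we have $r(D,E)\leq\dim_k\overline D$ for all finite unramified $E/F$. Choose such an $E$ for which $r(D,E)$ is maximal, and let $F^{\rm ur}$ be the maximal unramified extension of $F$. By (\ref{tower}), $D_E\otimes_EE'$ is a division algebra for every finite unramified $E'/E$. So $D'=D_E\otimes_EF^{\rm ur}$ is a division algebra, algebraic over its centre $F^{\rm ur}$.

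A central simple algebra over a finite extension of $F^{\rm ur}$ descends to a finite extension of $F$, so it is split, by section \ref{brauer}. Lemma \ref{noell} thus applies to $D'$ for every $\ell$, and shows that $D'$ contains no proper finite extension of $F^{\rm ur}$. Hence $D'=F^{\rm ur}$. It follows that $D_E=E$, so $D\otimes_FE$ is a matrix algebra over $E$.
\end{proof}

\subsection{The Hasse invariant}

We now suppose that $k$ is finite. Let $\Gamma=w(D^\times)\subset\Q$. Every element of $\overline D$ lies in the residue field of some $F(x)$, so $\overline D$ is algebraic over $k$. By Jacobson's theorem it is a field. Conjugation gives an action of $D^\times$ on $\overline D$, which is trivial on $O_D^\times$ and on $F^\times$. We obtain a homomorphism
$$\theta:\Gamma/\Z\to\Gal(\overline D/k).$$
Note that $k_n\subset\overline D$ if and only if $F_n$ embeds in $D$. Indeed, if $x\in O_D$ lifts a generator of $k_n$, then the local field $F(x)$ contains $F_n$.

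\begin{proposition}\label{primary}
Let $\ell$ be a prime. There is a subalgebra $B\subset D$ with centre $F$, whose degree $n$ is a power of $\ell$, such that the $\ell$-part of $r(D,E)$ divides $n$ for every finite extension $E/F$.
\end{proposition}

\begin{proof}
\textbf{Step 1} We show that there is a largest power $n$ of $\ell$ with $k_n\subset\overline D$. If not, $\overline D$ contains an extension $k'/k$ with Galois group $\Z_\ell$. Since $\Gamma/\Z$ is torsion and $\Z_\ell$ is torsion free, $D^\times$ acts trivially on $k'$. But $F_\ell$ embeds in $D$, and by the Skolem--Noether theorem some element of $D^\times$ induces the Frobenius on $F_\ell$, hence on $k_\ell\subset k'$. This is a contradiction.

\textbf{Step 2} Embed $F_n$ in $D$ and let $C$ be its centralizer, a division algebra with centre $F_n$. We show that $r(C,E)$ is prime to $\ell$ for every finite extension $E/F_n$. Let $F'$ be the union of the fields $F_{n\ell^j}$ for $j\geq0$. By the choice of $n$, all finite subextensions of $\overline C/k_n$ have degree prime to $\ell$. So $\overline C\otimes_{k_n}k_{n\ell^j}$ is a field, and lemma \ref{length} gives $r(C,F_{n\ell^j})=1$. Thus $C'=C\otimes_{F_n}F'$ is a division algebra, algebraic over its centre $F'$.

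A central simple algebra of degree $\ell$ over a finite extension of $F'$ descends to a local field $K$, and is split by $KF_{n\ell^j}$ as soon as $\ell$ divides $[KF_{n\ell^j}:K]$. So it is split, and lemma \ref{noell} applies to $C'$. Since
$$C'\otimes_{F'}EF'\simeq M_{r(C,E)}(C_E\otimes_EEF'),$$
the integer $r(C,E)$ divides $r(C',EF')$, which is prime to $\ell$.

Now let $E$ be any finite extension of $F$. By (\ref{tower}), $r(D,E)$ divides $r(D,EF_n)=n\,r(C,EF_n)$, so its $\ell$-part divides $n$.

\textbf{Step 3} It remains to construct $B$. Choose $b\in D^\times$ inducing the Frobenius on $F_n$. By lemma \ref{cyclic}, $D$ contains a division algebra $B_1$ of degree $n$ over its centre $Z$, and $Z$ has index $n$ in $F_n(b^n)$. So $m=[Z:F]$ is equal to $[F_n(b^n):F_n]$. The field $F_n(b^n)$ lies in $C$, so $m$ is prime to $\ell$ by step 2. There is therefore $\beta\in\Q/\Z$ of order $n$ with $m\beta=\inv(B_1)$. Then $B_1\simeq\Delta(\beta)\otimes_FZ$, and we let $B$ be the image of $\Delta(\beta)$.
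\end{proof}

\begin{proof}[Proof of the fourth part of theorem \ref{main}]
Let $\ell_1,\ell_2,\dots$ be the primes, and put $C_0=D$. Apply proposition \ref{primary} to $C_{i-1}$ and $\ell_i$, to get a subalgebra $B_i\subset C_{i-1}$ of degree $n_i$, and let $C_i$ be its centralizer in $C_{i-1}$. Then
$$D=A_i\otimes_FC_i,\qquad\text{where }A_i=B_1\otimes_F\dots\otimes_FB_i.$$
The union of the $A_i$ is isomorphic to $\Delta_\alpha$, where $\alpha_{\ell_i}=\inv(B_i)$.

Let $x\in D$ and $L=F(x)$. For a given $i$, choose a finite extension $E/L$ which splits $A_{i-1}$. Then $[L:F]=r(D,L)$ divides
$$r(D,E)=n_1\cdots n_{i-1}\,r(C_{i-1},E),$$
so the $\ell_i$-part of $[L:F]$ divides $n_i$. Hence $[L:F]$ divides the degree of $A_i$ for large $i$, and $L$ embeds in $A_i$. By the Skolem--Noether theorem, $x$ is conjugate to an element of $A_i$. This proves the existence of $\alpha$.

Now consider any copy of any $\Delta_\alpha$ in $D$ which meets every conjugacy class, and let $n_\ell$ be the order of $\alpha_\ell$. Conjugate elements have the same valuation, so $D$ and $\Delta_\alpha$ have the same value group. If $k_n\subset\overline D$, then $F_n$ embeds in $D$, hence in $\Delta_\alpha$. So they also have the same residue field. Thus
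\begin{equation}\label{group}
\Gamma/\Z=\bigoplus_\ell\tfrac1{n_\ell}\Z/\Z,\qquad \overline D=\bigcup_ik_{n_{\ell_1}\cdots n_{\ell_i}}.
\end{equation}
In particular the integers $n_\ell$ are determined by $D$. The summand $\frac1{n_\ell}\Z/\Z$ is the image of $\Delta(\alpha_\ell)^\times$. By section \ref{brauer}, $\alpha_\ell$ is the unique element of this summand whose image under $\theta$ induces the Frobenius on $k_{n_\ell}$. This description only involves $D$, so $\alpha$ is unique.
\end{proof}

Every $\alpha$ occurs, as we can take $D=\Delta_\alpha$. We finish with the resulting criteria for finite dimensionality.

\begin{corollary}\label{finite}
Let $D$ be a division algebra which is algebraic over its centre $F$, a nonarchimedean local field. The following are equivalent.

1) $D$ is finite dimensional over $F$.

2) Only finitely many primes divide the degree of some element of $D$.

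3) The valuation of $D$ is discrete.

4) The residue field of $D$ is finite.

\noindent If $F$ has characteristic $0$, they are also equivalent to the completeness of $D$.
\end{corollary}

\begin{proof}
The degrees of the elements of $D$ are those of the elements of $\Delta_\alpha$. Together with (\ref{group}), this shows that each of 2), 3) and 4) is equivalent to the vanishing of almost all $\alpha_\ell$. The third part of theorem \ref{main} shows that 1) is equivalent to 4).

A finite dimensional normed space over $F$ is complete. Conversely, Dospinescu and Schraen \cite[\S3]{DS} proved that a Fr\'echet algebra over a finite extension of $\Q_p$ which is an algebraic division algebra is finite dimensional. This applies to $D$ when $D$ is complete for its valuation.
\end{proof}

\end{document}
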